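\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\NN}{NN}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ch}{ch}

\title{On the Greedy Traveling Salesman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ cities in a metric space. The \emph{greedy algorithm} builds a traveling salesman tour by repeatedly adding the shortest edge that can still be completed to a tour. Frieze proved in 1979 that the result is at most $O(\log n)$ times longer than an optimal tour, and Brecklinghaus and Hougardy showed in 2015 that this order is correct. The leading constant was left open, with the known bounds lying at about $0.14\log_2 n$ and $0.5\log_2 n$.

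Using a stick-breaking game, we prove that the worst-case ratio is $(\gamma+o(1))\log_2 n$, where $\gamma=3/\log_2 432\approx0.3427$. We also prove that the worst-case ratio of the \emph{nearest neighbor rule} is $\frac12(\log_2 n-\log_2\log_2\log_2 n)+O(1)$. In both results the upper bound holds in every metric space and the lower bound is attained in the Euclidean plane.
\end{abstract}

\section{Introduction}

In 1977 Rosenkrantz, Stearns, and Lewis~\cite{RSL} studied the following question about simple heuristics for the traveling salesman problem. How many times longer than the optimum can a heuristic tour be, if the distances satisfy the triangle inequality?

We answer it for the two basic greedy heuristics. Let $V$ be a finite set of \emph{cities} with a metric $d$. The \emph{greedy algorithm} scans all pairs of cities in order of nondecreasing distance. It accepts a pair as an edge whenever the accepted edges still form a disjoint union of paths, and finally it closes the resulting Hamiltonian path. The \emph{nearest neighbor rule} starts in some city, always moves to a closest unvisited city, and finally returns to the start. Let $\GR(n)$ and $\NN(n)$ be the suprema of the ratio between the length of the respective tour and the length of an optimal tour. The suprema are taken over all instances with at most $n$ cities, all starting cities, and all ways of breaking ties. We write $\log$ for the logarithm to base $2$.

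Frieze~\cite{Frieze} proved that $\GR(n)$ lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. The explicit bound $\GR(n)\leq\frac12\lceil\log n\rceil+\frac12$ is due to Ong and Moore~\cite{OM} (see the survey~\cite{JM}). The order of growth was settled by Brecklinghaus and Hougardy~\cite{BH}, whose instances have ratio at least $\frac29\log_3 n\approx0.14\log n$. To our knowledge these are the best bounds so far. Our first result shows that neither constant is the right one.

\begin{restatable}{theorem}{thmgreedy}\label{thm:greedy}
Let $\gamma=\frac{3}{\log 432}\approx0.3427$. Then
\[
\gamma\log n-O(\log\log n)\leq\GR(n)\leq\gamma\log n+O\left(\frac{\log n}{\log\log n}\right).
\]
The lower bound is attained by instances in the Euclidean plane.
\end{restatable}

More was known about the nearest neighbor rule. It is proved in~\cite{RSL} that $\NN(n)\leq\frac12\lceil\log n\rceil+\frac12$, and that the ratio can reach $\frac13\log n$. Pritchard~\cite{Pritchard} found graph metrics with ratio $\frac{1}{2+\eps}\log n$ for every $\eps>0$, so for general metrics the leading constant is $\frac12$. In the plane, Hurkens and Woeginger~\cite{HuW} obtained the constant $\sqrt3-\frac32\approx0.23$, which Hougardy and Wilde~\cite{HoW} raised to $\frac14$. We determine the ratio up to a bounded additive term, both in general and in the plane.

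\begin{restatable}{theorem}{thmnn}\label{thm:nn}
We have $\NN(n)=\frac12(\log n-\log\log\log n)+O(1)$. The lower bound is attained by instances in the Euclidean plane.
\end{restatable}

In particular, the two heuristics differ in the worst case, although they had the same classical guarantee.

In Section~\ref{sec:game} we analyze a stick-breaking game which describes the greedy algorithm on a line, and we construct the bad instances. In Section~\ref{sec:line} we show that every metric instance looks like a line at almost every scale. The two theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:final} contains open problems.

The subject is close to the theory of irregularities of distribution. De Bruijn and Erd\H{o}s~\cite{BE} proved that, for every sequence on a circle of length one, the shortest gap between the first $n$ points is infinitely often at most $(1+o(1))/(n\ln4)$. The bound of~\cite{RSL} has the same constant, as $\frac12\log n=\ln n/\ln4$. Anholcer et al.~\cite{ABG} analyzed the strategy of breaking long pieces of a stick in a fixed proportion, and showed that its efficiency is governed by the entropy of that proportion. Both our constructions use strategies of this kind. Lemma~\ref{lem:line} is in the spirit of the results of Jones~\cite{Jones} and Schul~\cite{Schul} on the flatness of rectifiable curves, but we prove it directly.

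\section{Greedy tours via stick-breaking games}\label{sec:game}

If the greedy algorithm is run backwards, then edges disappear one by one, and each of them leaves two new ends of paths. On a line these two ends cut one gap into three. Ends of different paths have to be far apart, while the two ends of one path may be close. The following game records these constraints.

We start with a stick of length $\Lambda$. In round $i=1,\ldots,m$ we cut one of the existing pieces at two points, obtaining a \emph{middle} piece and two \emph{side} pieces. Pieces of length zero are allowed, and their endpoints are regarded as distinct. The round has a \emph{score} $\tau_i$, where $\tau_1\geq\cdots\geq\tau_m>0$. After each round every piece is labeled \emph{free} or \emph{tied}, the initial stick being free. The rules are as follows.
\begin{itemize}
\item[(R1)] After round $i$ every free piece has length at least $\tau_i$.
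\item[(R2)] The new middle piece and the two outermost pieces of the stick are free. No two adjacent pieces are tied.
\item[(R3)] A free piece stays free until it is broken, and then at least one of its side pieces is free.
\end{itemize}
The aim is to maximize the total score. For $a,t,b\geq0$ put
\[
H(a,t,b)=(a+t+b)\log(a+t+b)-a\log a-t\log t-b\log b.
\]
This function is concave and homogeneous of degree one. It is the increase of the entropy $-\sum g\log g$ of the lengths of the pieces when one piece is broken into parts $a,t,b$. We also put
\[
\omega=\log3-\tfrac23,\qquad\text{so that}\qquad 2+\omega=1/\gamma .
\]

\begin{example}\label{ex}
A piece of length $g$ can be broken as $(\frac g3,\frac g3,\frac g3)$ with score $\frac g3$. Breaking it as $(0,\frac g2,\frac g2)$ with score $\frac g2$ gives more score per unit of entropy. However, the second move attaches a tied piece of length zero to an old cut point, and by (R2) this can be done only once at each point. Call a piece \emph{active} if a still unspent cut point is reserved for it. The first move turns a passive piece into two active pieces and a passive one. The second turns an active piece into an active and a passive one. In equilibrium the two moves are applied to lengths in the proportion $3:4$. They yield score $3$ and entropy $3\log3+4=\log432$, which explains the value of $\gamma$.
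\end{example}

We shall prove that this strategy is optimal. We need one numerical inequality. Let $\kappa=\frac52$, and for $s\geq0$ let
\[
F(s)=\min\{s,\kappa\},\qquad \nu(s)=\min\{\kappa s,\max\{1,s\},\kappa\}.
\]
For $a,b\geq0$ and $t\geq1$ define
\begin{align*}
J(a,t,b)&=F(t)+\min\{\nu(a)+\nu(b)-1,\ a+b\},\\
D(a,t,b)&=J(a,t,b)-\kappa(1-a)^+-\kappa(1-b)^++\kappa-F(a+t+b).
\end{align*}
If $a\geq1$ or $b\geq1$, then the minimum in $J$ is attained by the first term. In particular, $D$ does not change when a variable larger than $\kappa$ is lowered to $\kappa$.

\begin{lemma}\label{lem:ineq}
If $a,b\in[0,\kappa]$ and $t\in[1,\kappa]$, then $H(a,t,b)\geq2+\omega\,(1+D(a,t,b))$.
\end{lemma}

\begin{proof}
The second term of the minimum in $J$ is smaller than the first exactly inside the quadrilateral with vertices $(a,b)=(\frac4{15},\frac25),(\frac25,\frac4{15}),(\frac35,\frac25),(\frac25,\frac35)$. Its sides and the lines $a\in\{\frac25,1\}$ and $b\in\{\frac25,1\}$ cut $[0,\kappa]^2$ into convex polygons. On the product of such a polygon with $[1,\kappa]$, the function $D+F(a+t+b)$ is affine. Hence the slack $H-2-\omega(1+D)$ is concave there, and it suffices to check the vertices. By symmetry we may assume that $a\leq b$, and also that $t\leq b$ when $b\geq1$. The table lists all remaining vertices, with the slack rounded down. The two zeros are exact, and they correspond to the moves of Example~\ref{ex}.
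\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
(a,t,b)&D&\text{slack}\\\hline
(0,1,0)&-7/2&0.295\\
(0,\frac52,0)&-7/2&0.295\\
(0,1,\frac25)&-19/10&0.034\\
(0,\frac52,\frac25)&-3/2&0.137\\
(\frac4{15},1,\frac25)&-5/6&0.112\\
(\frac4{15},\frac52,\frac25)&-1/6&0.233\\
(\frac25,1,\frac25)&-1/2&0.124\\
(\frac25,\frac52,\frac25)&3/10&0.243\\
(\frac25,1,\frac35)&0&0.052\\
(\frac25,\frac52,\frac35)&1&0.155
\end{array}
\qquad\quad
\begin{array}{c|c|c}
(a,t,b)&D&\text{slack}\\\hline
(0,1,1)&-1&0\\
(0,1,\frac52)&0&0.102\\
(0,\frac52,\frac52)&3/2&0.704\\
(\frac25,1,1)&3/5&0.090\\
(\frac25,1,\frac52)&2&0.126\\
(\frac25,\frac52,\frac52)&7/2&0.924\\
(1,1,1)&2&0\\
(1,1,\frac52)&7/2&0.327\\
(1,\frac52,\frac52)&5&1.390\\
(\frac52,\frac52,\frac52)&13/2&3
\end{array}
\]
This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:game}
Every play of the game satisfies $\sum_{i=1}^m\tau_i\leq\gamma\Lambda\left(\log\frac{\tau_1}{\tau_m}+6\right)$.
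\end{theorem}

\begin{proof}
Say that round $i$ \emph{uses} an endpoint of the broken piece if the side piece at this endpoint is shorter than $\tau_i$. Such a side piece is tied, so the two ends of the stick are never used. Fix a moment between rounds and a point $p$ that is an endpoint of some piece. If $p$ is never used later, put $\sigma(p)=0$. Otherwise let $\sigma(p)$ be the score of the next round that uses $p$, and say that $p$ \emph{faces} the adjacent piece on the side where that round takes place. Note that
\begin{equation}\label{eq:sigma}
\text{both pieces adjacent to $p$ have length at least $\sigma(p)$.}
\end{equation}
Indeed, one of them contains the piece broken in that round. The other contains the neighbor of the short tied piece created in that round, and this neighbor is free by (R2).

\smallskip\noindent\emph{Weights.} Consider a piece of length $g$. Let $\alpha\geq\beta$ be the values of $\sigma$ at its endpoints, where an endpoint that does not face the piece counts as $0$. For a parameter $\tau\geq\alpha$ we define the \emph{weight} of the piece as
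\begin{align}
&\min\{g,\kappa\alpha\}+\kappa\beta&&\text{if it is tied,}\label{eq:tied}\\
&\text{the smaller of \eqref{eq:tied} and }\min\{g,\kappa\tau\}+\min\{\tau,\alpha+\beta\}&&\text{if it is free.}\notag
\end{align}
A piece faced by one endpoint only weighs $\min\{g,\kappa\alpha\}$. If we \emph{ignore} an endpoint $p$, that is, pretend that it faces nothing, then the weight drops by at most $\kappa\sigma(p)$. Let $\Psi_i(\tau)$ be the total weight after round $i$. It is nonnegative and nondecreasing in $\tau$, and $\Psi_0=0$.

Consider round $i$, rescaled so that $\tau_i=1$. Suppose that it breaks a piece of length $g$ into parts $a,t,b$ at points $u,v$, in this order. We name the three parts by their lengths. We claim that
\begin{equation}\label{eq:weight}
\Psi_i(1)-\Psi_{i-1}(1)\leq D(a,t,b).
\end{equation}
An unbroken piece can gain weight only because an endpoint used in this round now faces it.

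First ignore the two old endpoints. By~\eqref{eq:sigma} we have $\sigma(u)\leq\min\{a,1\}$. Hence $u$ on its own gives weight at most $\nu(a)$ if it faces $a$, and at most $\nu(a)+F(t)-1$ if it faces $t$. The same holds for $v$ and $b$. If both points face $t$, then its weight is at most $F(t)+\nu(a)+\nu(b)-1$. For $\nu(a),\nu(b)\geq1$ this follows from the bound $F(t)+1$ for free pieces. Otherwise, say, $\nu(b)=\kappa b$, and it follows by ignoring $v$. Finally, the three parts always weigh at most $F(t)+a+b$. If both points face $t$, this is again the bound for free pieces, and otherwise each side piece weighs at most its length. Altogether, the three parts weigh at most $J(a,t,b)$.

Suppose that the weight of the broken piece was given by~\eqref{eq:tied}. Let $r$ be the number of its endpoints used in this round, and let $S$ be the sum of $\sigma$ over the unused endpoints that faced it. Then this weight was $F(g)+\kappa(r-1)+\kappa S$. (For $r=0$ we use $g\geq3>\kappa$.) After the round the unused endpoints add at most $\kappa S$ to the bound $J$. By~\eqref{eq:sigma}, a used endpoint adds at most $\kappa a$ or $\kappa b$, respectively, whichever piece it now faces. This gives~\eqref{eq:weight}.

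Suppose now that the weight was smaller than~\eqref{eq:tied}. Then the broken piece was free, and by (R3) we may assume that $b$ is free. We had $\alpha+\beta\geq1$, because either $\alpha=1$, or $g\geq3$ and $\kappa(\alpha+\beta)>\kappa$. So the weight was $F(g)+1$. After the round the left old endpoint adds at most $\kappa\min\{a,1\}$. Ignore it, but not the right one. If $v$ faces $b$, then $b$ weighs at most $F(b)+1$, and $u$ gives at most $\nu(a)+F(t)-1$. If not, then $b$ weighs at most $F(b)$, and $u,v$ together give at most $F(t)+\nu(a)$. In both cases the change of the total weight is at most
\[
F(t)+\nu(a)+F(b)+\kappa\min\{a,1\}-F(g)-1=D(a,t,b),
\]
which proves~\eqref{eq:weight}.

\smallskip\noindent\emph{Entropy.} Put $M=8\tau_1$. Let $\varphi(g)=g\log(eM/g)$ for $g\leq M$ and $\varphi(g)=M\log e$ for $g\geq M$. Let $\Phi_i$ be the sum of $\varphi$ over all pieces after round $i$. As $\varphi$ is concave, the increment $\varphi(a)+\varphi(t)+\varphi(b)-\varphi(a+t+b)$ is nondecreasing in each variable. It equals $H(a,t,b)$ when $a+t+b\leq M$. So we may lower each variable to at most $\kappa\tau_i$ and apply Lemma~\ref{lem:ineq}. Together with~\eqref{eq:weight} this gives
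\[
\Phi_i-\Phi_{i-1}\geq\tau_i/\gamma+\omega\big(\Psi_i(\tau_i)-\Psi_{i-1}(\tau_i)\big).
\]
Summing over $i$, we get $\sum\tau_i\leq\gamma\Phi_m$. At the end at least half of the pieces are free, so there are at most $2\Lambda/\tau_m$ pieces. By concavity, $\Phi_m\leq\Lambda\log(2eM/\tau_m)$, and $16e<2^6$.
\end{proof}

Next we turn Example~\ref{ex} into an instance. The difficulty is that the unspent cut points must be saturated by short edges, without closing a cycle and without lengthening the optimal tour noticeably.

\begin{proposition}\label{prop:greedy}
For every large integer $h$ there is a set of $O(h^32^h)$ points in the plane on which every greedy tour is at least $\gamma h-O(1)$ times longer than an optimal tour.
\end{proposition}

\begin{proof}
Put $K=h2^h$ and $W=hK$. We describe the cities together with a set of \emph{planned} edges. Start with the pieces $[jK,(j+1)K]$, $j=1,\ldots,h$, on the horizontal axis, and declare them passive. As long as some piece has length $g\geq h$, break it as follows.
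\begin{itemize}
\item If it is passive, cut it at the points $u$ and $v$ lying at distances $\lfloor g/3\rfloor$ and $2\lfloor g/3\rfloor-1$ from its left end. Plan the edge $uv$. Make $u$ the \emph{active endpoint} of the left part and $v$ the active endpoint of the right part. The middle part is passive.
\item If it has an active endpoint $p$, cut it at the point $u$ at distance $\lfloor g/2\rfloor-1$ from $p$. Plan the edge $pu$. The point $p$ ceases to be active, and $u$ becomes the active endpoint of the part between $p$ and $u$. The other part is passive.
\end{itemize}
The cut points are the \emph{main} cities. They are at least $h/4$ apart, so there are $O(W/h)$ of them. Let $\Phi=-\sum g\log g$, summed over all pieces, and let $\Psi$ be the total length of the pieces with an active endpoint. The edge planned in one step has length $\gamma(\Delta\Phi-\omega\Delta\Psi)+O(1)$, because
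\[
(2+\omega)\tfrac13=\log3-\tfrac23\omega\qquad\text{and}\qquad(2+\omega)\tfrac12=1+\tfrac12\omega .
\]
In the whole process $\Phi$ grows by at least $W\log(K/h)=Wh$. Hence the planned edges have total length at least $\gamma Wh-O(W)$. They form disjoint paths, which end in the points that are still active.

Add two cities $z=0$ and $z'=(h+2)K$ on the axis, each regarded as a trivial path. Go through $z$, the active points, and $z'$ from left to right, keeping a pool of waiting points. If the pool contains a point that is not on the same path as the current point, \emph{link} the two and remove the former from the pool. This merges their paths. Otherwise put the current point into the pool. All points of the pool always lie on one path, so there are at most two of them. By parity exactly one is waiting when $z'$ is reached. Thus every point gets exactly one link, and no cycle arises. Viewed as closed intervals, the links cover every point of the axis at most twice. So they can be divided into two classes, each consisting of disjoint intervals.

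Replace each link $pq$ by a planned path that goes up from $p$, then horizontally, and then down to $q$. In the first class the path runs at height $2$ and has cities at spacing $1$. In the second class it runs at height $2-2/h$ and has cities at spacing $1/h$. Finally, add a copy of the whole configuration shifted up by $K+2$. There are $O(hW)$ cities in total.

Let $\lambda(u)$ be the length of the longest planned edge at $u$. For $z,z'$ and their copies put instead $\lambda=K/2$. We claim that every unplanned pair satisfies
\begin{equation}\label{eq:planned}
d(u,v)>\min\{\lambda(u),\lambda(v)\}.
\end{equation}
Pairs from different copies are at least $K$ apart, so consider one copy. All cities lie in the grid of mesh $1/h$. For an inner city of a path of the second class, the only cities adjacent to it in this grid are its planned neighbors. All other cities lie in the integer grid, where the same is true for the inner cities of the paths of the first class. The cities $z,z'$ are at least $K$ away from each other and from the main cities. Finally, if $u$ is a main city, then $\lambda(u)$ is the length of the edge planned when $u$ was created. Apart from the other end of that edge, every main city existing at that time is farther than $\lambda(u)$ from $u$. This proves~\eqref{eq:planned}.

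By induction, among the pairs of length at most $K/2$ the greedy algorithm accepts exactly the planned ones. Indeed, when an unplanned pair is scanned, one of its cities already has degree two by~\eqref{eq:planned}. So the greedy tour has length at least $2\gamma Wh-O(W)$.

On the other hand, one copy can be traversed along the line at height $2-2/h$. We make a detour of length $4/h$ for each city at height $2$, and a detour of length at most $4$ for each city on the axis. Joining the two copies at both ends gives a tour of length $(2+O(1/h))W$.
\end{proof}

For the nearest neighbor rule we break every piece almost in half. The order of visits (left half, right half, middle) is the one used in~\cite{HuW,HoW}. The new feature is that the salesman passes each middle city at a negligible distance, taking steps that grow geometrically.

\begin{proposition}\label{prop:nn}
For every large integer $h$ there is a set of $O(2^h\log h)$ points in the plane on which some nearest neighbor tour is at least $h/2-O(1)$ times longer than an optimal tour.
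\end{proposition}

\begin{proof}
Put $\theta=1/h$ and $\eps=2^{-h}/h^2$. We build a binary tree of arcs of depth $h$, whose root is the range of angles $[0,2\pi]$. The \emph{center} $c(I)$ of an arc $I=[\alpha,\beta]$ is $\alpha+(\frac12+\theta)|I|$ if $I$ is a left child, and $\alpha+(\frac12-\theta)|I|$ otherwise. Every arc of depth less than $h$ is broken at its center into two children. The leaves have length $\Theta(2^{-h})$.

For a non-leaf $I$ we place an \emph{outer} city $m(I)$ at angle $c(I)$ and radius $1+\eps$. For a leaf $I=[\alpha,\beta]$ we place a \emph{chain} of cities on the unit circle at angles $\alpha+z$. It starts with $z=-4\eps$, and each step increases $z$ by $\max\{\eps,z\}/4$. The last step is shortened so that the chain ends at angle $c(I)$, in a city called $m(I)$. Each chain has $O(\log h)$ cities. Walking around the circle with detours to the outer cities gives a tour of length $2\pi+O(1/h^2)$.

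For a leaf $I$ let $P(I)$ be its chain. Otherwise let $P(I)$ consist of $P(I')$, $P(I'')$, and $m(I)$, in this order, where $I'$ and $I''$ are the left and right child of $I$. We claim that the nearest neighbor rule, started in the first city of $P([0,2\pi])$, follows this order. Write $\ch(\phi)=2\sin(\phi/2)$. Two cities at angular distance $\phi$ are at distance at least $\ch(\phi)\geq\phi/2$. While $P(I)$ is traversed, every unvisited city not in $P(I)$ has its angle outside the interval $(\alpha-\Omega(2^{-h}),\beta-4\eps)$. The only exception is the outer city at angle $\alpha$.

Inside a chain, the next city is at distance at most $\max\{\eps,z\}/4$, and the later cities of the chain are farther. The outer city at angle $\alpha$ is at distance at least $\max\{\eps,z/2\}$. All other unvisited cities are at angular distance at least $0.9\max\{\eps,z\}$. So the rule follows the chain.

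Now suppose that we are at $m(I)$, where $I$ is not the root. Put $\phi=(\frac12-\theta)|I|$, and note that $\ch$ has derivative greater than $\frac12$ on $[0,\phi+5\eps]$. If $I$ is a left child, the intended next city lies on the unit circle at angle $\beta-4\eps$. Its distance is at most $\ch(\phi-4\eps)+\eps<\ch(\phi)$. The other unvisited cities on the unit circle have larger angular distance, and the unvisited outer cities have angular distance at least $\phi$. So they are all farther. If $I$ is a right child, the intended next city is the outer city at angle $\alpha$, at distance at most $\ch(\phi)+2\eps$. All other unvisited cities have angular distance at least $\phi+5\eps$, so they are farther. This proves the claim.

The step leaving $m(I)$ has length at least $\ch(\phi-4\eps)\geq(\frac12-\theta)|I|-4\eps-|I|^3$. Summing over all arcs of depths $1,\ldots,h$, we get $\pi h-O(1)$.
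\end{proof}

\section{Metric instances and the real line}\label{sec:line}

From now on the optimal tour has length $1$. A set is \emph{$s$-separated} if its points are pairwise at distance at least $s$. For $s\leq1$ such a set of cities has at most $1/s$ elements.

Embed $V$ isometrically in $\ell_\infty^{|V|}$. For a nonempty $S\subseteq V$ let $\st(S)$ be the infimum of the lengths of finite trees that have straight edges in this space and contain $S$ among their vertices. This function is monotone, and $\st(V)\leq1$. The next lemma says that if a small subset of $B$ needs almost as long a tree as $B$ itself, then most of $B$ locally looks like a subset of a line.

\begin{lemma}\label{lem:line}
Let $0<\eps<\frac1{10}$ and $\rho>0$. Let $\emptyset\neq A\subseteq B\subseteq V$ satisfy $|A|\leq\eps^3/\rho$ and $\st(B)-\st(A)\leq\eps^3$. Then there are a set $E\subseteq B$ and a map $x\colon B\setminus E\to[0,\st(B)+\eps^3]$ such that
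\begin{itemize}
\item[(i)] for $0<s\leq\rho$, every $s$-separated subset of $E$ has $O(\eps/s)$ elements;
\item[(ii)] if $u,v\in B\setminus E$ and at least one of the numbers $d(u,v)$ and $|x(u)-x(v)|$ is at most $\rho$, then these numbers differ by at most $\eps\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tree $T$ containing $B$, of length at most $\st(B)+\eps^3$. We treat it as an abstract metric tree, disregarding any crossings of its edges. Let $T'$ be its smallest subtree containing $A$. The components of $T\setminus T'$, which we call \emph{twigs}, have total length at most $2\eps^3$. Also, no modification of $T'$ that keeps $A$ connected can save more than $2\eps^3$.

The points of $A$ and the branch points divide $T'$ into at most $2|A|$ arcs. Cut them into \emph{cells} of length $L=\rho/\eps$, leaving a remainder of total length at most $2|A|L\leq2\eps^2$. The \emph{core} of a cell is obtained by removing a part of length $3\rho$ from each end. We reject cells for three reasons.

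First, reject a cell if the twigs attached to its interior have total length greater than $\eps\rho/3$. There are at most $6\eps^2/\rho$ such cells.

Second, reject a cell if its ends are at distance less than $L-\eps\rho/3$. All such cells can be replaced by straight segments, so again there are at most $6\eps^2/\rho$ of them.

Third, take a maximal family of disjoint pairs of cells whose cores come within distance $2\rho$ of each other, and reject all these cells. For each pair in turn, join close points $p,p'$ of the two cores by a segment. The resulting cycle runs from $p$ to an end of its cell. Deleting this part of the cell keeps $A$ connected, so we save at least $3\rho-2\rho$. Hence there are at most $2\eps^3/\rho$ pairs.

The rejected cells thus have total length $O(\eps)$. Let $\pi(u)$ be the point of $T'$ closest to $u$ in $T$. Let $E$ consist of those $u\in B$ for which $\pi(u)$ is not in the core of a surviving cell. Lay the surviving cells end to end on the real line, starting at $0$, and let $x(u)$ be the position of $\pi(u)$.

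Let $u,v\in B\setminus E$. They are within $\eps\rho/3$ of $\pi(u)$ and $\pi(v)$. If these two points lie in one cell, then their distance is between $|x(u)-x(v)|-\eps\rho/3$ and $|x(u)-x(v)|$. If they lie in different cells, then both numbers in (ii) exceed $\rho$. This proves (ii).

The set $E$ lies in the forest obtained from $T$ by removing the cores of the surviving cells together with their twigs. There are at most $2\eps/\rho$ cells, and $\rho\leq\eps^3$. So this forest has length $O(\eps)$ and $O(\eps/\rho)$ components. A tree of length $l$ contains at most $1+2l/s$ points of an $s$-separated set, and (i) follows.
\end{proof}

We now connect the greedy algorithm with the game. The paths formed by the edges accepted so far are called \emph{fragments}. Each fragment has two \emph{ends}, which lie in the same city if the fragment is trivial. An accepted edge consumes two ends of different fragments. At the moment when an edge $e$ is accepted, any two ends of different fragments are at distance at least $d(e)$, since otherwise they would have been joined earlier.

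Let $S_s$ be the set of cities that carry an end after all pairs shorter than $s$ have been scanned. At that moment ends of different fragments are at least $s$ apart. So $S_s$ is a union of two $s$-separated sets, and for $s\leq1$ there are at most $1/s$ fragments.

\begin{lemma}\label{lem:block}
Let $R\geq36$ and $0<s\leq R^{-8}$, and suppose that $\st(S_s)-\st(S_{R^8s})\leq R^{-6}$. Then the accepted edges with lengths in $[s,Rs)$ have total length at most $\gamma\log R+O(1)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:line} with $B=S_s$, $A=S_{R^8s}$, $\eps=R^{-2}$, and $\rho=2Rs$. This is possible since $|A|\leq2/(R^8s)\leq\eps^3/\rho$. Put $\delta=\eps\rho=2s/R$. We have $|E|=O(\eps/s)$, so those of our edges that meet $E$ have total length $O(1/R)$. Let $e_1,\ldots,e_m$ be the remaining ones, listed in the reverse order of acceptance. We consider only the $2m$ ends consumed by them, and we give each end the coordinate $x$ of its city.

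Call two ends \emph{twins} if their distance is at most $3\delta$. As $3\delta<s$, twins belong to one fragment at the moment defining $S_s$. Their coordinates differ by at most $4\delta$, and they differ by at least $s-\delta>4\delta$ from the coordinates of all other ends. Ends that are not twins have coordinates more than $2\delta$ apart. In each pair of twins, move one end to the position of the other. Then order the two so that the one consumed first lies on the side of the opposite end of its edge. The order of two ends that are not twins of each other is not affected.

We claim that when $e_i=uv$ is accepted, no unconsumed end $w$ lies between $u$ and $v$. By the choice of the order, such an end $w$ would not be a twin of $u$ or $v$. So $x(w)$ would lie between $x(u)$ and $x(v)$ in the original coordinates. The ends $u$ and $v$ are in different fragments, so we may assume that $w$ and $v$ are as well. Then $|x(w)-x(v)|\geq d(e_i)-\delta$, whereas $|x(u)-x(v)|\leq d(e_i)+\delta$. Hence $|x(w)-x(u)|\leq2\delta$, so $w$ is a twin of $u$, a contradiction.

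Now play the game on the stick $[-\rho,1+\eps^3+\rho]$, whose length is $1+O(R^{-6})$. In round $i$ cut at the two ends consumed by $e_i$. By the claim this breaks a single piece into three. Let the score be $\tau_i=d(e_i)-9\delta$. Call a piece tied if its endpoints are the two ends of one fragment just before $e_i$ is accepted, and free otherwise.

Rule (R1) holds by (ii), since every end was moved by at most $4\delta$, and the outermost pieces have length at least $\rho$. Rule (R2) holds because $e_i$ joins different fragments and every fragment has only two ends. For (R3), note that fragments only split as time goes backwards. Moreover, if both side pieces are tied, then $e_i$ puts the endpoints of the broken piece into one fragment, so that piece was tied.

Finally, $\tau_i\geq(1-18/R)\,d(e_i)$ and $\tau_1/\tau_m\leq2R$. Theorem~\ref{thm:game} gives $\sum d(e_i)\leq\gamma\log R+O(1)$.
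\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Throughout this section $n$ is sufficiently large.

\thmgreedy*

\begin{proof}
The lower bound follows from Proposition~\ref{prop:greedy} with $h=\log n-O(\log\log n)$.

For the upper bound, the closing edge and the edges shorter than $1/n$ contribute at most $2$. Put $R=(\log n)^{1/7}$ and $s_j=R^j/n$. The remaining edges fall into at most $1+\log n/\log R$ blocks according to the interval $[s_j,s_{j+1})$ that contains their length.

The numbers $\st(S_{s_j})$ are nonincreasing and lie in $[0,1]$. Hence the assumptions of Lemma~\ref{lem:block} fail for only $O(R^6)$ blocks. At most $1/s$ accepted edges have length at least $s$, so each of these blocks contributes $O(\log R)$. The length of the tour is therefore at most
\[
\left(1+\frac{\log n}{\log R}\right)\big(\gamma\log R+O(1)\big)+O(R^6\log R)=\gamma\log n+O\left(\frac{\log n}{\log\log n}\right).\qedhere
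\]
\end{proof}

\thmnn*

\begin{proof}
The lower bound follows from Proposition~\ref{prop:nn} with $h=\log n-\log\log\log n-O(1)$.

For the upper bound, let $\ell(v)$ be the length of the step leaving $v$, except that we put $\ell(v)=\frac12$ for the last city. All distances are at most $\frac12$, and as in~\cite{RSL} we have $d(u,v)\geq\min\{\ell(u),\ell(v)\}$ for $u\neq v$. So for $s\leq\frac12$ the set $U_s=\{v:\ell(v)\geq s\}$ is nonempty and $s$-separated. The tour has length at most $\sum_v\ell(v)=\int_0^{1/2}|U_y|\,dy$.

For $v\in U_s$ put $r_s(v)=\min\{\ell(v),2s\}-s$. Then $r_s(u)+r_s(v)\leq d(u,v)$ for distinct $u,v\in U_s$. Summing this along the optimal tour restricted to $U_s$, we obtain
\begin{equation}\label{eq:octave}
\int_s^{2s}|U_y|\,dy=\sum_{v\in U_s}r_s(v)\leq\frac12 ,
\end{equation}
which is also clear when $|U_s|=1$. Put $s_0=(\log n)/n$ and $\eps=(\log n)^{-1/15}$. We distinguish two cases.

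\smallskip\noindent\emph{Case 1: $\st(U_{s_0})<1-\eps^3$.}
Let $\eta=(\log n)^{-1/4}$ and consider the scales $s=2^js_0\leq\frac12$, $j\geq0$. All but $O(\eta^{-3}\log(1/\eta))$ of them satisfy $2s/\eta^3\leq\frac12$ and $\st(U_s)-\st(U_{2s/\eta^3})\leq\eta^3$. For such a scale apply Lemma~\ref{lem:line} to these two sets, with $\rho=2s$ and with $\eta$ in place of $\eps$.

The cities of $E$ contribute $O(\eta)$ to the sum in~\eqref{eq:octave}. Any two other cities of $U_s$ satisfy $|x(u)-x(v)|\geq r_s(u)+r_s(v)-2\eta s$. Summing this over consecutive coordinates improves~\eqref{eq:octave} to $\frac12(1-\eps^3)+O(\eta)$. Also, $\int_0^{s_0}|U_y|\,dy\leq\int_0^{s_0}\min\{n,1/y\}\,dy=O(\log\log n)$. Hence the tour has length at most
\[
\tfrac12\log n-\tfrac12(\log n)^{4/5}+O\big((\log n)^{3/4}\log\log n\big),
\]
which is better than required.

\smallskip\noindent\emph{Case 2: $\st(U_{s_0})\geq1-\eps^3$.}
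Put $k=\lfloor\frac1{30}\log\log n\rfloor$ and $\tau=k/n$. We shall show that the steps shorter than $\tau$ have total length $O(1)$. Then~\eqref{eq:octave} bounds the length of the tour by
\[
O(1)+\tau|U_\tau|+\int_\tau^{1/2}|U_y|\,dy\leq\tfrac12\log(n/k)+O(1),
\]
as required.

Apply Lemma~\ref{lem:line} with $B=V$, $A=U_{s_0}$, and $\rho=4k\tau$. Put $\delta=\eps\rho$ and $\zeta=3\cdot2^k\delta$. Since $2^k\leq\eps^{-1/2}$, we have $k^2\zeta=o(1/n)$. Delete from the tour the closing edge and the at most $1/\tau$ steps of length at least $\tau$. Cut the rest into $O(1/\tau)$ \emph{walks}, each with at most $k$ steps and hence of diameter at most $\rho/4$.

By (i), the set $E$ can be covered by $O(\eps/\rho)$ balls of radius $\rho/4$. So the walks that meet $E$ are covered by $O(\eps/\rho)$ sets of diameter at most $\rho$. By (ii), each of these sets contains $O(\rho n)$ cities of $U_{1/n}\setminus E$, and by (i) we have $|U_{1/n}\cap E|=O(\eps n)$. Thus these walks have $O(\eps n)$ steps of length at least $1/n$, and their total length is at most $1+O(\eps n\tau)=O(1)$.

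Let $u_0,\ldots,u_m$ be a walk avoiding $E$. Write $x_j=x(u_j)$ and $\ell_j=d(u_j,u_{j+1})$, and let $I_j$ be the smallest interval containing $x_0,\ldots,x_j$. Call step $j$ \emph{long} if $\ell_j>\zeta$. We claim that
\begin{equation}\label{eq:clear}
\text{if step $j$ is long, then no city $w\notin E$ visited after $u_j$ has $x(w)\in I_j$.}
\end{equation}
Suppose that $w$ is such a city. If $j=0$, then $\ell_0\leq d(u_0,w)\leq\delta$, a contradiction. Otherwise $x(w)$ lies between $x_i$ and $x_{i+1}$ for some $i<j$. Since $\ell_i\leq d(u_i,w)$, property (ii) gives $|x_{i+1}-x(w)|\leq2\delta$, and so $d(u_{i+1},w)\leq3\delta$. While $w$ is unvisited, each step at most doubles the distance to $w$. Hence $\ell_j\leq d(u_j,w)\leq\zeta$, a contradiction again.

By~\eqref{eq:clear}, a long step $j$ lands outside $I_j$. The other steps of the walk together move the coordinate by $O(k\zeta)$. Call a long step a \emph{turn} if its direction is opposite to that of the previous long step. A long step $j$ that is not a turn extends $I_j$ by at least $\ell_j-O(k\zeta)$. So these steps have total length at most $|I_m|+O(k^2\zeta)$.

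Let $j<j'$ be consecutive turns, where $j$ goes to the left, say. Then $x_{j'}\leq x_j-\ell_j+O(k\zeta)$. The point $x_{j'+1}$ lies to the right of $I_{j'}$, and $d(u_j,u_{j'+1})\geq\ell_j$, so $x_{j'+1}\geq x_j+\ell_j-\delta$. Therefore $\ell_{j'}\geq2\ell_j-O(k\zeta)$, and all turns together have length at most $2\tau+O(k^2\zeta)$.

Associate with the walk the interval $I=I_j$, where $j$ is its last long step, or $I=I_0$ if there is none. We have shown that the walk has length at most $|I|+O(\tau)$. Suppose that $|I|>2\tau$. By~\eqref{eq:clear}, a later walk avoiding $E$ has no coordinate in $I$, and its steps are too short to jump over $I$. Thus the associated intervals longer than $2\tau$ are pairwise disjoint subsets of $[0,2]$. As there are $O(1/\tau)$ walks, their total length is $O(1)$.
\end{proof}

\section{Final remarks}\label{sec:final}

The most immediate question left open is the second term of $\GR(n)$. Theorem~\ref{thm:game} has a bounded additive error, and the larger error in Theorem~\ref{thm:greedy} comes from restarting the game in every block of scales. We believe that this loss is an artifact of the proof.

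\begin{conjecture}
There is a constant $C$ such that $\GR(n)\leq\gamma\log n+C$ for all $n$.
\end{conjecture}

In view of Theorem~\ref{thm:nn}, the difference $\gamma\log n-\GR(n)$ may even tend to infinity. Proposition~\ref{prop:greedy} shows that it is at most $O(\log\log n)$.

Another natural candidate for the same treatment is the savings heuristic of Clarke and Wright~\cite{CW}, whose ratio is also $\Theta(\log n)$~\cite{OM,BH}. It acts like the greedy algorithm, except that the priority of an edge depends also on the distances from its ends to a fixed hub. In the corresponding game the threshold for the length of a piece would vary along the stick. What is the leading constant for this heuristic?

\end{document}
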